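\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{est}{Eremenko--Sodin Theorem}
\newtheorem*{aak}{Prokhorov's AAK Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\I}{\mathcal I}
\newcommand{\cp}{\mathrm{cap}}
\newcommand{\cws}{\overset{w*}{\to}}
\newcommand{\cic}{\overset{\mathrm{cap}}{\to}}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal Rational Approximants on Compact Sets]{$n$-th Root Optimal Rational Approximants\\ on Arbitrary Compact Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a non-polar compact subset of the Riemann sphere. We consider functions holomorphic on $A$ whose continuation off $A$ is obstructed only by a polar set, with no restriction on the number of branchpoints or branches. We prove that the poles of every sequence of $n$-th root optimal rational or meromorphic approximants follow the Green equilibrium distribution of an extremal cut, and we find the rate of convergence in capacity off this cut. The existence of the cut and the value of the optimal rate are established along the way. For regular $A$ we also obtain results of this kind with no assumption on the singularities: it suffices that the errors attain the Parf\"enov--Prokhorov bound.
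\end{abstract}

\maketitle
\tableofcontents

\section*{List of Symbols}

\noindent
\begin{tabular}{p{2.6cm}l}
$A$, $D$ & non-polar compact set containing $\infty$ and its complement in $\overline\C$\\
$\mathcal H(A)$, $\mathcal S(A)$ & functions holomorphic near $A$; those with polar singular set\\
$\mathcal R_n(D)$ & rational functions of degree at most $n$ with all poles in $D$\\
$\rho_n(f,A)$, $\mu(r)$ & error of best approximation; normalized counting measure of poles\\
$g(\sigma,D;\cdot)$, $\cp_D$ & Green potential of $\sigma$; Greenian capacity\\
$\mu_{D,K}$, $p_K$ & Green equilibrium distribution and capacitary potential of $K$\\
$\I$, $W_0$ & Dirichlet integral; completion of $C_c^\infty(D)$ with respect to it\\
$\mathcal K_f$, $c_f$ & cuts for $f$; infimum of their capacities\\
$K_f$, $\mu_f$, $g_f$ & extremal cut, its equilibrium distribution, the potential of $\mu_f$\\
$f_*$ & continuation of $f$ to $D\setminus K_f$
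\end{tabular}

\section{Introduction}

Best rational approximants are seldom known explicitly, so one asks how fast their error decays and where their poles go as the degree $n$ increases. Suppose that a function given on a compact set $A$ is holomorphic off a compact set $K$, and let $c$ be the capacity of the condenser $(A,K)$. Walsh \cite{Walsh} bounded the upper limit of the $n$-th root of the error by $e^{-1/c}$. Gonchar conjectured that the lower limit is at most $e^{-2/c}$, and this was proved by Parf\"enov \cite{Par} for continua and by Prokhorov \cite{Pro2} in general. When $A$ is a continuum and the function is multi-valued with a polar singular set, the work of Stahl \cite{St85,St86} and of Gonchar and Rakhmanov \cite{GR} shows that the second bound, minimized over $K$, is the true limit; see the survey \cite{Rak}. The rate is achieved there by special multipoint Pad\'e interpolants, whose poles follow the equilibrium distribution of the minimizing set.

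It is another matter to show that \emph{every} sequence with this rate behaves in the same way, because no interpolation or orthogonality conditions are then available. After treating best $L^2$ approximants in \cite{BSY12}, Baratchart, Stahl and Yattselev proved such a theorem in \cite{BSY24} under three restrictions: the complement of $A$ is a Jordan domain, the function has finitely many branchpoints, and it has finitely many branches. The last one excludes logarithms, irrational powers, and most solutions of linear differential equations. Their theorem is the closest predecessor of this paper, and we know of no later result that relaxes its hypotheses. Xue and Zhang \cite{XZ} recently proved a statement of the same type for the exponential on a sector; that problem has an external field and is not considered here.

We remove all three restrictions. \emph{On any non-polar compact set, and for any multi-valued function with polar singular set, the poles of every $n$-th root optimal sequence have the same limit distribution, and the sequence converges in capacity off the extremal cut.} The set may be disconnected, irregular, or separate the plane, and the function may be given by unrelated elements on different parts of it. We then ask whether the polar singular set matters at all. For regular $A$ we show that \emph{whenever the errors attain the Parf\"enov--Prokhorov bound, the poles of optimal approximants equidistribute on the extremal cut} (up to balayage if the cut has interior points), whatever the singularities are.

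The results of \cite{St85,St86,GR} are not used. This is relevant because Komlov \cite{Kom} has found a gap in Stahl's proof that a cut of minimal capacity exists. For logarithmic capacity and a polar singular set Komlov supplies a new proof, and leaves the case of an arbitrary germ as a question. We prove the condenser version for arbitrary functions.

Three tools are involved. The extremal cut comes from the convexity of the Dirichlet integral on maps into a tree, an idea familiar from \cite{GS} and related to Stahl's uniqueness argument in \cite{St85}; the signed functions of Section~\ref{ss:cut} are borrowed from the theory of segregated states \cite{CTV}. For polar singular sets we follow \cite{BSY24} in passing to a limiting logarithmic error, which is negative on at most one branch over each point. The authors of \cite{BSY24} analyze this function by balayage on a compact surface, with the help of a triod theorem and of results from \cite{EFS}. We apply instead the potential-theoretic second main theorem of Eremenko and Sodin \cite{ES,EFS}, which is local and does not depend on the number of branches. For general functions we examine the case of equality in Parf\"enov's estimate for products of singular numbers of Hankel operators.

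\section{Preliminaries and Main Results}

Throughout, $A\subset\overline\C$ is a non-polar compact set with non-empty complement $D$. After a M\"obius transformation, $\infty\in A$. We call $A$ \emph{regular} if all boundary points of $D$ are regular for the Dirichlet problem, as happens when no component of $A$ is a point. The potential theory that we need is collected in Appendix~\ref{app}.

For $f$ in the class $\mathcal H(A)$ of functions holomorphic near $A$, put
\[
\rho_n=\rho_n(f,A):=\inf_{r\in\mathcal R_n(D)}\|f-r\|_A .
\]
A \emph{cut} for $f$ is a compact set $K\subset D$ such that some function holomorphic in $\overline\C\setminus K$ agrees with $f$ near $A$. Let $\mathcal K_f$ be the collection of cuts and $c_f:=\inf_{K\in\mathcal K_f}\cp_D(K)$. Since $\cp_D(K)$ is the capacity of the condenser $(A,K)$, Prokhorov's theorem \cite{Pro2} states that
\begin{equation}\label{prod}
\limsup_{n\to\infty}(\rho_1\rho_2\cdots\rho_n)^{1/n^2}\le e^{-1/c_f}.
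\end{equation}
In particular, $\liminf\rho_n^{1/n}\le e^{-2/c_f}$. When $c_f>0$, we say that $f$ \emph{attains the Parf\"enov--Prokhorov bound} if
\begin{equation}\label{sat}
\liminf_{n\to\infty}\rho_n^{1/n}\ge e^{-2/c_f}.
\end{equation}
In this case $\rho_n^{1/n}\to e^{-2/c_f}$. Indeed, suppose $\rho_n\ge e^{-n(2/c_f-\eta)}$ for infinitely many $n$. As $\rho_j$ decreases, we may use this bound for the last $\theta n$ factors in \eqref{prod}, and \eqref{sat} for the others. The logarithm of the product is then at least $-n^2(1/c_f+\theta^2/c_f-\theta\eta)-o(n^2)$, which contradicts \eqref{prod} for small $\theta>0$.

\subsection{The Extremal Cut}

We write $\cws$ for convergence of measures tested on continuous functions with compact support in $D$.

\begin{theorem}\label{thm:cut}
For every $f\in\mathcal H(A)$ there exist a relatively closed set $K_f\subset D$ with $\cp_D(K_f)=c_f$ and a function $f_*$, holomorphic in $D\setminus K_f$, that agrees with $f$ near each regular boundary point of $D$. If $A$ is regular, then $K_f\in\mathcal K_f$. If $c_f>0$, then $K_f$ carries a probability measure $\mu_f$ whose potential $g_f:=g(\mu_f,D;\cdot)$ satisfies
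\[
g_f\le 1/c_f\ \text{ in } D,\qquad g_f=1/c_f\ \text{ q.e.\ on } K_f,\qquad g_f<1/c_f\ \text{ in } D\setminus K_f,
\]
and $\mu_{D,K_j}\cws\mu_f$ whenever $K_j\in\mathcal K_f$ and $\cp_D(K_j)\to c_f$.
\end{theorem}

The last property determines $\mu_f$, and hence $K_f$ up to a polar set. From now on $K_f$ and $f_*$ are the objects constructed in Section~\ref{sec:cut}. This $K_f$ lies in every cut of capacity $c_f$ with connected complement, so in the setting of \cite{BSY24} it is the set used there.

\subsection{Class of Approximated Functions}

We say that $f\in\mathcal H(A)$ belongs to $\mathcal S(A)$ if there are a neighborhood $U$ of $A$ and a relatively closed polar set $E\subset D$ such that the germ of $f$ at any point of $(U\cap D)\setminus E$ can be continued analytically along every path in $D\setminus E$. Nothing is assumed about branchpoints or the number of branches. This class contains the class $\mathcal F(A)$ treated in \cite{BSY24}, as well as the larger class called $\mathcal S(A)$ there. By Theorem~\ref{thm:cut}, $c_f=0$ only if $f$ has a single-valued continuation off a polar set. We leave that case aside; for Jordan domains it is studied in \cite{BSY24}.

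\subsection{Optimal Rational Approximants}

A sequence $r_n\in\mathcal R_n(D)$, indexed by any infinite set of integers, is \emph{$n$-th root optimal} if
\begin{equation}\label{opt}
\limsup_{n\to\infty}\|f-r_n\|_A^{1/n}\le e^{-2/c_f}.
\end{equation}
We let $\mu(r_n)$ be the sum of masses $1/n$ at the poles of $r_n$, repeated according to multiplicity. The notation $u_n\cic u$ in an open set means that $\cp_D(\{z\in B:|u_n(z)-u(z)|>\epsilon\})\to0$ for every compact subset $B$ and every $\epsilon>0$.

\begin{theorem}\label{thm:polar}
Let $f\in\mathcal S(A)$ and $c_f>0$. Then $K_f$ has zero area and $\rho_n^{1/n}\to e^{-2/c_f}$. Every $n$-th root optimal sequence, in particular every sequence of best approximants, satisfies $\mu(r_n)\cws\mu_f$ and
\begin{equation}\label{rate}
\max\Big\{\frac1{2n}\log|f_*-r_n|,\,-\frac1{c_f}\Big\}\ \cic\ g_f-\frac1{c_f}\quad\text{in}\quad D\setminus K_f .
\end{equation}
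\end{theorem}

In each component of $D$ charged by $\mu_f$ one has $g_f>0$, and the maximum in \eqref{rate} can be omitted. This applies to all of $D$ when $D$ is connected, so Theorem~\ref{thm:polar} contains \cite[Theorem~2.1]{BSY24}. The next theorem makes no reference to the nature of the singularities.

\begin{theorem}\label{thm:gen}
Let $A$ be regular, and let $f\in\mathcal H(A)$ with $c_f>0$ satisfy \eqref{sat}.
\begin{itemize}
\item[(i)] For any sequence $r_n\in\mathcal R_n(D)$,
\[
\liminf_{n\to\infty}\Big(\frac1n\log\|f-r_n\|_A+2\int g_f\,d\mu(r_n)\Big)\ge0 .
\]
\item[(ii)] If $\{r_n\}$ is $n$-th root optimal, then every weak$^*$ limit point of $\{\mu(r_n)\}$ is a probability measure on $K_f$ whose potential equals $g_f$ in $D\setminus K_f$. If $K_f$ has empty interior, then $\mu(r_n)\cws\mu_f$.
\item[(iii)] If $\{r_n\}$ is $n$-th root optimal, then the positive part of
\[
\frac1{2n}\log|f_*-r_n|-g_f+\frac1{c_f}
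\]
tends to zero in capacity in $D\setminus K_f$. If $D\setminus K_f$ is connected, so does this function itself.
\end{itemize}
\end{theorem}

Part (i) says that a pole at $a$ reduces the error, in the $n$-th root sense, by at most the factor $e^{-2g_f(a)}$. It thus quantifies how many poles a nearly optimal approximant can place away from $K_f$. The set $D\setminus K_f$ is connected whenever $A$ and $D$ are: each component of $\overline\C\setminus K_f$ meets $A$ because $g_f<1/c_f$ there, and Janiszewski's theorem applies. Examples satisfying \eqref{sat} that need not belong to $\mathcal S(A)$ are the Markov functions of \cite{Gon}.

\begin{remark}
If \eqref{sat} fails, even by a small margin, the poles need not follow $\mu_f$. Let $D$ be the unit disk and $f_0=(z^2-1/4)^{-1/2}$. Take points $a_k$ dense in a closed segment $J\subset D\setminus K_{f_0}$, and put $f=f_0+\sum_k e^{-k^3}/(z-a_k)$. The first $\lceil\sqrt n\rceil$ terms approximate the series faster than geometrically. Hence, by Theorem~\ref{thm:polar} applied to $f_0$, we have $\rho_n^{1/n}(f,A)\to e^{-2/c_{f_0}}$, and the poles of the best approximants to $f$ follow $\mu_{f_0}$. But $J$ is a natural boundary for the series, so $J\subset K_f$ and $\mu_f\ne\mu_{f_0}$. The difference $c_f-c_{f_0}\le\cp_D(J)$ can be made as small as we please.
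\end{remark}

\subsection{Optimal Meromorphic Approximants}

For $M$ meromorphic in $D$, put $\|f-M\|_{\partial D}:=\limsup_{D\ni z\to A}|f(z)-M(z)|$. A sequence of functions $M_n$, meromorphic in $D$ with at most $n$ poles, is \emph{$n$-th root optimal} if \eqref{opt} holds with $\|f-M_n\|_{\partial D}$ in place of $\|f-r_n\|_A$. No boundary values are required to exist.

\begin{theorem}\label{thm:mer}
Theorems~\ref{thm:polar} and~\ref{thm:gen} remain true if $r_n$ is replaced by a function $M_n$ meromorphic in $D$ with at most $n$ poles, and $\|\cdot\|_A$ by $\|\cdot\|_{\partial D}$.
\end{theorem}

This extends \cite[Theorem~2.5]{BSY24}. Since $\|f-r\|_{\partial D}\le\|f-r\|_A$, we only need to give proofs for meromorphic approximants.

\section{Proof of Theorem~\ref{thm:cut}}\label{sec:cut}

In all the proofs we write $c=c_f$. We fix a cut $K_0$ which is the closure of a smoothly bounded open set, and is so large that $f$ is holomorphic and bounded off $K_0$. Its capacitary potential $p_0$ is continuous in $D$ and tends to zero at regular boundary points.

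\subsection{Marked Functions}

A \emph{marked function} is a Lipschitz function $\Phi\ge0$ on $\overline\C$, equal to $1$ near $A$, together with a function $F$ (its \emph{mark}) that is holomorphic in $\{\Phi>0\}$ and equal to $f$ near $A$. The zero set of $\Phi$ is a cut, so $\I(\Phi)\ge c$. Conversely, any cut $K$ gives marked functions $0\le\Phi\le1$ that vanish on $K$ and have $\I(\Phi)$ arbitrarily close to $\cp_D(K)$.

Given two marked functions, set $\sigma(z)=1$ if $\Phi(z)\Phi'(z)>0$ and $F,F'$ have the same germ at $z$, and $\sigma(z)=-1$ otherwise. By the identity theorem, $\sigma$ is locally constant in $\{\Phi\Phi'>0\}$. Hence
\[
d:=|\Phi-\sigma\Phi'|\qquad\text{and}\qquad m:=\tfrac12|\Phi+\sigma\Phi'|
\]
are Lipschitz, and $d$ has compact support in $D$. Mark $m$ by $F$ where $\Phi\ge\Phi'$ and by $F'$ where $\Phi'\ge\Phi$. This is consistent, since $\sigma=1$ at the points where $\Phi=\Phi'$ and $m>0$. Almost everywhere,
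\[
|\nabla m|^2+\tfrac14|\nabla d|^2=\tfrac12\big(|\nabla\Phi|^2+|\nabla\Phi'|^2\big).
\]
In $\{\Phi\Phi'>0\}$ this is the parallelogram law, and on the remaining set it holds because a gradient vanishes a.e.\ on the zero set of the function. As $\I(m)\ge c$, we get
\begin{equation}\label{convex}
\I(d)\le2\big(\I(\Phi)-c\big)+2\big(\I(\Phi')-c\big).
\end{equation}

\subsection{Limits of Minimizing Sequences}

Call a sequence of marked functions $(\Phi_j,F_j)$ \emph{rapid} if $0\le\Phi_j\le1$ and $\sum_j(\I(\Phi_j)-c)^{1/2}<\infty$. Let $d_j$ be the function $d$ for the pair $\Phi_j,\Phi_{j+1}$. By \eqref{convex} and Section~\ref{a:cap}, $\sum_j d_j$ converges quasi-uniformly. Since $|\Phi_j-\Phi_{j+1}|\le d_j$, the functions $\Phi_j$ converge quasi-uniformly to some $\Phi$. Moreover, $p:=1-\Phi$ is the weak limit of $1-\Phi_j$ in $W_0$, so $\I(p)\le c$.

If $\Phi(z)>0$ and $d_j(z)\to0$, then the germ of $F_j$ at $z$ is the same for all large $j$. We call it the \emph{limit germ}. Two rapid sequences can be interlaced into a rapid sequence. Thus, up to a polar set, neither $\Phi$ nor the limit germs depend on the sequence.

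\subsection{Construction of the Cut}\label{ss:cut}

Let $h$ be holomorphic in an open set $U\subset D$. On $U$, put $\Psi_j=\Phi_j$ at the points where $F_j$ and $h$ have the same germ, and $\Psi_j=-\Phi_j$ elsewhere. Then $\Psi_j$ is locally Lipschitz, $|\nabla\Psi_j|=|\nabla\Phi_j|$ a.e., and $|\Psi_j-\Psi_{j+1}|\le d_j$. So $\Psi_j$ converges quasi-uniformly to a function $\Psi$, which is equal to $\Phi$ where the limit germ is that of $h$, and to $-\Phi$ elsewhere.

For $0\le\eta\in C_c^\infty(U)$, replace $\Phi_j$ in $U$ by $|\Psi_j+\eta|$. Mark the result by $h$ where $\Psi_j+\eta>0$ and by $F_j$ on the rest of its positivity set. This gives
\[
c\le\I(\Phi_j)+2\I(\Psi_j,\eta)+\I(\eta).
\]
Letting $j\to\infty$ and then scaling $\eta$, we obtain $\I(\Psi,\eta)\ge0$. Hence $\Psi$ agrees a.e.\ with a superharmonic function $\Psi_{U,h}$. Both being quasi-continuous, they agree q.e.

The sets $\{\Psi_{U,h}>0\}$ are open by lower semicontinuity. Let $\Omega$ be their union over all pairs $(U,h)$, and define $K_f:=D\setminus\Omega$ and $f_*:=h$ in $\{\Psi_{U,h}>0\}$. The definition of $f_*$ is consistent, because at quasi every point of an overlap both functions represent the limit germ. Clearly $\Phi>0$ q.e.\ in $\Omega$. Conversely, the countably many pairs $(D\cap\{\Phi_j>0\},F_j)$ show that quasi every point with $\Phi>0$ lies in $\Omega$. Therefore $p=1$ q.e.\ on $K_f$, and
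\begin{equation}\label{capup}
\cp_D(K_f)\le\I(p)\le c .
\end{equation}

\subsection{Behavior near the Boundary}

Take $U=D\setminus K_0$ and $h=f$. The functions $(1-2p_0-\Psi_j)^+$ vanish near $A$ and are at most $2(1-p_0)$. Extended by zero to $K_0$, they form a bounded sequence in $W_0$. Their limit $(1-2p_0-\Psi_{U,f})^+$, extended in the same way, is a non-negative subharmonic element of $W_0$, so it vanishes. Thus
\begin{equation}\label{near}
\{p_0<1/2\}\subset\Omega\quad\text{and}\quad f_*=f\ \text{ in }\ \{p_0<1/2\}.
\end{equation}
Hence $f_*=f$ near regular boundary points, and $K_f$ is a cut if $A$ is regular.

In general, let $B\subset D$ be a compact neighborhood of $K_0$. By \eqref{near}, the set $(K_f\cap B)\cup(\partial B\cap\{p_0\ge1/2\})$ is a cut: use $f_*$ in $B$ and $f$ outside $B$. The capacity of the second set in this union tends to zero as $B$ exhausts $D$, see Section~\ref{a:cap}. So equality holds throughout \eqref{capup}. It follows that $p=p_{K_f}$ and that $1-\Phi_j\to p$ in the norm of $W_0$. In $\Omega$ the function $p$ is harmonic and q.e.\ less than $1$, so it is less than $1$ everywhere there. If $c>0$, we define $\mu_f$ by $p=c\,g(\mu_f,D;\cdot)$. It is a probability measure on $K_f$ with the stated potential.

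\begin{lemma}\label{lem:min}
Let $K_j$ be cuts with $\sum_j(\cp_D(K_j)-c)^{1/2}<\infty$, and let $F_j$ be a continuation of $f$ to $\overline\C\setminus K_j$. Then $p_{K_j}\to p$ in $W_0$. For quasi every $z\in\Omega$, one has $F_j=f_*$ near $z$ for all large $j$.
\end{lemma}

\begin{proof}
Choose $0\le\Phi_j\le1$, vanishing on $K_j$ and marked by $F_j$, with $\I(\Phi_j)\le\cp_D(K_j)+4^{-j}$. This sequence is rapid, and $\I(1-\Phi_j-p_{K_j})\le4^{-j}$ by \eqref{pyth}.
\end{proof}

Every minimizing sequence of cuts has a subsequence to which the lemma applies. Taking Laplacians gives the last claim of Theorem~\ref{thm:cut}. Finally, let $K$ be a cut of capacity $c$ with connected complement, and $F$ the continuation of $f$. Taking $K_j=K$, we find that $\Psi_{D\setminus K,F}=1-p_K>0$, that is, $K_f\subset K$.

\section{Proof of Theorem~\ref{thm:mer} for Polar Singular Sets}\label{sec:polar}

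\subsection{Limit Potentials}\label{ss:limit}

In this subsection $f\in\mathcal H(A)$ is arbitrary. Let $\alpha>0$, and let $M_n$ be meromorphic in $D$ with at most $n$ poles and
\begin{equation}\label{alpha}
\limsup_{n\to\infty}\frac1n\log\|f-M_n\|_{\partial D}\le-\alpha .
\end{equation}
The assertions to be proved hold for a sequence as soon as every subsequence has a further subsequence satisfying them. We therefore pass to subsequences freely. Put
\[
P_n:=g(\mu(M_n),D;\cdot),\qquad Q_n:=P_n-\frac1n\log^+|M_n| .
\]
The function $Q_n$ is superharmonic, and $M_n$ is bounded near $A$ uniformly in $n$. The maximum principle, applied first in $D$ and then in $D\setminus K_0$, gives $Q_n\ge-O(1/n)$ and
\begin{equation}\label{two}
\frac1n\log|f-M_n|-P_n\le-\alpha(1-p_0)+o(1)\quad\text{uniformly in } D\setminus K_0 .
\end{equation}
By \eqref{trunc}, $\I(\min\{P_n,t\})\le t$ for each $t>0$. Since $W_0$ contains no non-zero locally constant function, no subsequence of $\{P_n\}$ tends to $+\infty$ on a component of $D$. We may thus assume that $P_n\to P$ and $Q_n\to Q$ in $L^1_{\rm loc}(D)$ and a.e., where $P$ and $Q$ are superharmonic and $0\le Q\le P$. The functions $\min\{P_n,t\}$ converge weakly in $W_0$, so
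\begin{equation}\label{energy}
\min\{P,t\}\in W_0\quad\text{and}\quad\I(\min\{P,t\})\le t,\qquad t>0 .
\end{equation}

\subsection{Logarithmic Error on the Branches}

Now let $f\in\mathcal S(A)$ and $c>0$. We may assume that $K_0$ contains the complement of the neighborhood in the definition of $\mathcal S(A)$. Cover $D\setminus E$ by countably many disks $\Delta\subset D\setminus E$. Continuing $f$ from $D\setminus(K_0\cup E)$ along paths in $D\setminus E$, we obtain in each $\Delta$ a finite or countable family of distinct holomorphic \emph{branches} $f_1,f_2,\dots$. The functions
\begin{equation}\label{wn}
\max\Big\{\frac1n\log|f_i-M_n|-P_n,\ -Q_n-\alpha\Big\}
\end{equation}
are subharmonic in $\Delta$, and they lie between $-Q_n-\alpha$ and $-Q_n+O(1/n)$ locally uniformly. By a diagonal argument, for all $\Delta$ and $i$ they converge in $L^1_{\rm loc}$ and a.e.\ to subharmonic functions $w_i$ with $-Q-\alpha\le w_i\le-Q$. At a point where $f_i\ne f_j$, the ratio of $\max\{|f_i-M_n|,|f_j-M_n|\}$ to $\max\{1,|M_n|\}$ is bounded away from zero. Therefore
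\begin{equation}\label{pair}
\max\{w_i,w_j\}=-Q,\qquad i\ne j,
\end{equation}
almost everywhere, and so everywhere in $\Delta$.

At the points of $D\setminus E$ where $Q<\infty$, put
\[
v_i:=-Q-w_i\in[0,\alpha],\qquad V:=\sum_iv_i .
\]
By \eqref{pair}, at most one term of the sum is positive at a given point. If $v_i(z)>0$, we call the germ of $f_i$ at $z$ \emph{active}. Neither $V$ nor the active germ depends on the choice of $\Delta$. We use the following result of \cite{ES}, in the form without continuity assumptions provided by \cite{EFS}.

\begin{est}
Let $w,w_1,\dots,w_q$, $q\ge3$, be subharmonic in a plane domain and not identically $-\infty$. If $\max\{w_i,w_j\}=w$ for all $i\ne j$, then $w_1+\dots+w_q-(q-2)w$ agrees almost everywhere with a subharmonic function.
\end{est}

\begin{lemma}\label{lem:S}
There is a superharmonic function $S\ge\alpha$ in $D$ such that $S=2Q+V$ wherever $V$ is defined.
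\end{lemma}

\begin{proof}
Apply the theorem with $w=-Q$, and let $u_q$ be the resulting subharmonic function (for $q\le2$ its existence is obvious). Subharmonic functions that agree a.e.\ are identical, so $-u_q=2Q+v_1+\dots+v_q$ wherever $Q<\infty$. These superharmonic functions increase with $q$ and are at most $2Q+\alpha$. Their limits define a non-negative superharmonic function $S$ in $D\setminus E$, and $S$ extends superharmonically across the polar set $E$.

The function $\Theta:=\min\{\alpha,\alpha p_0+Q\}$ is a potential in $W_0$, because it is superharmonic and $0\le\Theta\le\alpha p_0+\min\{P,\alpha\}$. At a point of $D\setminus(K_0\cup E)$ where $Q<\infty$, let $w_0$ and $v_0$ correspond to the germ of $f$ itself. By \eqref{two}, $w_0\le-\alpha(1-p_0)$, and hence
\begin{equation}\label{v0}
v_0\ge\alpha-\Theta .
\end{equation}
As $\Theta=\alpha$ on $K_0$, we get $\alpha-S\le\Theta$ a.e.\ in $D$. A subharmonic minorant of a potential is non-positive, so $S\ge\alpha$.
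\end{proof}

\subsection{From Approximants to Cuts}

The set $L:=\{V=0\}$ need not be closed. The next lemma shows that it can nevertheless be treated as a cut.

\begin{lemma}\label{lem:L}
Let $\phi\in W_0$ be superharmonic, with $\phi\ge1$ on $L$. Then $\I(\phi)\ge c$. If $\I(\phi)=c$, then $\phi=p$, and the germ of $f_*$ is active at quasi every point of $\Omega$.
\end{lemma}

\begin{proof}
Let $\epsilon_j=4^{-j}$. By quasi-continuity and Section~\ref{a:cap}, there are a compact set $B_j$ with $K_0\subset B_j\subset D$ and an open set $O_j\subset D$ with $\cp_D(O_j)<\epsilon_j$ such that
\begin{itemize}
\item $O_j$ contains $E$, $\{Q=\infty\}$, and $\{\Theta>\alpha/2\}\setminus B_j$;
\item each of the countably many functions $v_i$ is continuous on $\Delta\setminus O_j$.
\end{itemize}
Put $Z_j:=\{z\in D\setminus O_j:\phi(z)\le1-\epsilon_j\}$. This set is relatively closed in $D$ and disjoint from $L$, so there is an active germ at each of its points. By the continuity of $v_i$, the active germs at nearby points of $Z_j$ belong to the same branch. By \eqref{v0}, they are germs of $f$ on $Z_j\setminus B_j$.

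Choose a compact neighborhood $A_j$ of $A$ disjoint from $B_j$. The active germs on $Z_j$ and the germs of $f$ on $A_j$ form a continuous section of the sheaf of holomorphic functions over the compact set $Z_j\cup A_j$. Such a section is given by a function $F_j$ holomorphic in an open neighborhood of this set (glue the germs on disks of a common small radius). The complement of that neighborhood is a cut
\[
K_j\subset O_j\cup\{\phi>1-\epsilon_j\}.
\]
The function $\phi_j:=\phi/(1-\epsilon_j)+p_{O_j}$ is at least $1$ on $K_j$, whence
\[
c\le\cp_D(K_j)\le\I(\phi_j)\le\I(\phi)+O(2^{-j}).
\]
This is the first claim. If $\I(\phi)=c$, then Lemma~\ref{lem:min} applies, and $\I(\phi_j-p_{K_j})\to0$ by \eqref{pyth}. Thus $\phi=p$. Since $p<1$ in $\Omega$ and $\sum_j\cp_D(O_j)<\infty$, quasi every $z\in\Omega$ lies in $Z_j$ for all large $j$. The germ of $F_j$ at $z$ is then the active one, and by Lemma~\ref{lem:min} it is eventually that of $f_*$.
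\end{proof}

\subsection{Area of the Extremal Cut}

We use the classical method of inner variations.

\begin{lemma}\label{lem:area}
One has $p<1$ almost everywhere in $D$. In particular, $K_f$ has zero area.
\end{lemma}

\begin{proof}
Take a rapid sequence $(\Phi_j,F_j)$, and redefine $\Phi_j$ to be zero on the components of $\{\Phi_j>0\}$ that miss $A$. The sequence remains rapid. A relatively closed polar set does not disconnect a domain, so every germ of $F_j$ at a point of a disk $\Delta\subset D\setminus E$ is now a germ of one of the branches $f_i$.

Let $\xi\in C_c^\infty(\Delta)$ be complex-valued, and put $\psi_t(z)=z+t\xi(z)$. For small real $t$ this is a diffeomorphism of $\Delta$. We mark $\Phi_j\circ\psi_t^{-1}$ by $f_i$ near $\psi_t(z)$ whenever $z\in\Delta$ and $F_j=f_i$ near $z$, and by $F_j$ outside $\Delta$. Thus $\I(\Phi_j\circ\psi_t^{-1})\ge c$, and norm convergence gives $\I(p\circ\psi_t^{-1})\ge c=\I(p)$. The derivative of the left-hand side at $t=0$ must vanish. By a change of variables, this derivative is a non-zero multiple of
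\[
\mathrm{Re}\int(\partial_zp)^2\,\partial_{\bar z}\xi\,dx\,dy .
\]
By Weyl's lemma, $(\partial_zp)^2$ agrees a.e.\ with a function holomorphic in $D\setminus E$. So, in each component of $D$, either $\nabla p=0$ a.e., in which case $p=0$ there, or $\nabla p\ne0$ a.e. Since $\nabla p=0$ a.e.\ on $\{p=1\}$, the lemma follows.
\end{proof}

\subsection{Optimal Rate and Distribution of Poles}

Lemma~\ref{lem:S} shows that $Q\ge\alpha/2$ on $L$. Hence Lemma~\ref{lem:L} applies to both $\min\{2Q/\alpha,1\}$ and $\min\{2P/\alpha,1\}$. The Dirichlet integral is monotone on potentials, so \eqref{energy} yields
\begin{equation}\label{chain}
c\le\I\big(\min\{2Q/\alpha,1\}\big)\le\I\big(\min\{2P/\alpha,1\}\big)\le2/\alpha .
\end{equation}
Thus \eqref{alpha} is impossible, along any subsequence, when $\alpha>2/c$. This proves \eqref{sat}, and with it $\rho_n^{1/n}\to e^{-2/c}$.

Let now $\{M_n\}$ be $n$-th root optimal, and take $\alpha=2/c$. Then equality holds throughout \eqref{chain}, and $\min\{cQ,1\}=\min\{cP,1\}=p$ by Lemma~\ref{lem:L}. As $p<1$ a.e., we conclude that
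\[
P=Q=p/c=g_f .
\]
Taking Laplacians in $P_n\to g_f$, we get $\mu(M_n)\cws\mu_f$.

\subsection{Convergence in Capacity}

We claim that $S\equiv\alpha$. Otherwise, by the minimum principle, $S>\alpha$ throughout some component $D_1$ of $D$. Since $V\le\alpha$ and $S=2g_f+V$, the function $p$ does not vanish identically on $D_1$. Since $2g_f\le\alpha$, the set $L$ does not meet $D_1$. But then the function equal to $0$ in $D_1$ and to $p$ elsewhere satisfies the hypotheses of Lemma~\ref{lem:L} and has Dirichlet integral less than $c$. This contradiction proves the claim.

So $V=\alpha-2g_f$ a.e. By the last statement of Lemma~\ref{lem:L}, the functions \eqref{wn}, with $f_*$ in place of $f_i$, converge a.e.\ in $\Omega$ to $-Q-V=g_f-\alpha$. They are subharmonic and locally uniformly bounded above in $\Omega$, and their limit is harmonic there. Hence they converge in capacity, see Section~\ref{a:seq}. For the same reason $P_n\cic g_f$ and $Q_n\cic g_f$ in $\Omega$. Adding $P_n$ to \eqref{wn}, we obtain
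\[
\max\Big\{\frac1n\log|f_*-M_n|,\,-\alpha\Big\}\cic2g_f-\alpha\quad\text{in }\Omega ,
\]
which is \eqref{rate}. The proof of Theorem~\ref{thm:polar} and of its meromorphic version is complete.

\section{Proof of Theorem~\ref{thm:mer} for General Functions}\label{sec:gen}

In this section $A$ is regular and \eqref{sat} holds. We write $K=K_f$, which is now a cut, and we write $f$ for its continuation off $K$. An open set $G$ is \emph{admissible} if $K\subset G$, $\overline G\subset D$, and $G$ is a finite union of domains with disjoint closures, each bounded by finitely many disjoint analytic Jordan curves. Constants denoted by $C$ may depend on the admissible sets, but not on $n$ or $j$.

\subsection{Hankel Forms}

\begin{lemma}\label{lem:b}
Let $G$ be admissible. Suppose that $\Lambda+\log|q|$ is harmonic near $\overline G$ for some polynomial $q$. Then there is a function $b$, holomorphic near $\overline G$, such that $C^{-1}e^{-\Lambda}\le|b|\le Ce^{-\Lambda}$ on $\overline G$, where $C$ depends only on $G$.
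\end{lemma}

\begin{proof}
For each component of $G$, fix a point $z_k$ in every hole of its closure. Near this closure $\Lambda+\log|q|=\mathrm{Re}\,\varphi+\sum_k\lambda_k\log|z-z_k|$, with $\varphi$ holomorphic and $\lambda_k$ real. Take $b=qe^{-\varphi}\prod_k(z-z_k)^{-\lfloor\lambda_k\rfloor}$.
\end{proof}

Let $G_0$ and $G$ be admissible, with $\overline{G}_0\subset G$, and put $\gamma=\partial G_0$. Let $H$ be the Smirnov space $E_2(G)$ with the norm $\|\cdot\|$ of $L^2(\partial G)$, and let $\|\cdot\|_\gamma$ be the norm of $L^2(\gamma)$. Consider the bilinear form
\[
[u,v]:=\int_{\partial G}uvf\,dz=\int_\gamma uvf\,dz,\qquad u,v\in H .
\]
Its singular numbers $s_0\ge s_1\ge\cdots$ are given by
\[
s_j=\inf_{\mathrm{codim}\,Z\le j}\ \sup\big\{|[u,v]|:u\in Z,\ v\in H,\ \|u\|=\|v\|=1\big\}.
\]
They are the singular numbers of the Hankel operator with symbol $f$. We need the following extension of the Adamyan--Arov--Krein theorem, proved in \cite{Pro1} and restated in \cite[Section~2.2]{Pro3}.

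\begin{aak}
Let $G$ be a bounded domain whose boundary consists of $N$ disjoint analytic Jordan curves, and let $f$ be continuous on $\partial G$. For $j\ge N-1$, the distance in $L^\infty(\partial G)$ from $f$ to the sums of a bounded holomorphic function in $G$ and a rational function of degree at most $j+N-1$ does not exceed $s_j$.
\end{aak}

\begin{lemma}\label{lem:s}
{\rm(a)} $s_j\ge e^{-2j/c-o(j)}$.

{\rm(b)} If $c'>\cp_G(\overline G_0)$, then for each $j$ there is a closed subspace $Z_j\subset H$ of codimension at most $j$ on which $\|u\|_\gamma\le Ce^{-j/c'}\|u\|$.
\end{lemma}

\begin{proof}
(a) The form is a direct sum over the components of $G$, and at most $j$ of its singular numbers exceed $s_j$. Apply the theorem in each component, and let $N$ be the total number of boundary curves. We obtain a meromorphic function $M$ with at most $j+2N$ poles in $G$ and $|f-M|\le2s_j$ a.e.\ on $\partial G$ (or arbitrarily small if $s_j=0$). On $A$, the Cauchy integrals of $f$ and $M$ over $\partial G$ are $f-f(\infty)$ and an element of $\mathcal R_{j+2N}(D)$. Hence $\rho_{j+2N}\le Cs_j$, and (a) follows from \eqref{sat}.

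(b) Choose $j$ points of $\overline G_0$ whose normalized counting measures converge to $\mu_{G,\overline G_0}$ as $j\to\infty$. Let $\Lambda$ be the sum of the Green functions of $G$ with poles at these points. It vanishes on $\partial G$ and extends across $\partial G$ by reflection. By Hartogs' lemma, $\Lambda\ge j/c'$ on $\gamma$ for large $j$. Take $Z_j=bH$, with $b$ from Lemma~\ref{lem:b}.
\end{proof}

\subsection{Lower Bound for the Potential of the Poles}

The following lemma is the only place where \eqref{sat} enters. The idea is that an approximant whose poles have too small a potential on $K$ would improve the estimate behind \eqref{prod}.

\begin{lemma}\label{lem:main}
Let $M_n$, $P_n$ and $P$ be as in Section~\ref{ss:limit}, let $G_1$ be admissible, and let $\beta>0$. If
\begin{equation}\label{hyp}
\frac1n\log|f-M_n|-P_n\le\beta p-2\beta+o(1)\quad\text{uniformly on }\partial G_1,
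\end{equation}
then $P\ge\beta$ quasi everywhere on $K$.
\end{lemma}

\begin{proof}
Assume the contrary. Then $P\le\beta-3\eta$ on a non-polar compact set $B\subset K$, for some $\eta>0$.

\emph{Step 1: choice of parameters.} Put $\lambda=\mu_{D,B}$ and $B_n:=\{z\in B:P_n(z)\le\beta-2\eta\}$. By weak convergence in $W_0$,
\[
\int\min\{P_n,\beta\}\,d\lambda\to\int\min\{P,\beta\}\,d\lambda\le\beta-3\eta .
\]
As $P_n\ge0$, this gives $\lambda(B_n)\ge\eta/\beta$ for large $n$. Since $\lambda$ has a bounded potential, the logarithmic capacities of the compact sets $B_n$ are bounded away from zero.

Let $\ell(z)=\int\log|z-t|\,d\lambda_0(t)$, where $\lambda_0$ is the logarithmic equilibrium measure of a non-polar compact subset of $A\cap\C$. Then $\ell$ is harmonic in $D$ and $\ell-\log^+|z|$ is bounded. By the Bernstein--Walsh inequality, there is $C_1$, independent of $n$ and $k$, such that
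\[
\langle h\rangle:=\sup_D|h|e^{-k\ell}\le C_1^k\max_{B_n}|h|e^{-k\ell}
\]
for all polynomials $h$ of degree at most $k$. Fix $\delta>0$ with $C_1^\delta\le e^\eta$, and set $\theta:=\min\{\eta/2,\delta/(4c)\}$.

Next we choose admissible sets with $\overline G_0\subset G_1$ and $\overline G_1\subset G$. Let $\omega$ be the capacitary potential of $\overline G_0$ in $G$. As $G_0$ shrinks to $K$ and $G$ exhausts $D$, the capacity $\cp_G(\overline G_0)$ tends to $c$ from above, and $p-\omega\le\max_{\partial G}p\to0$. So we can fix $G_0$, $G$ and $c'>\cp_G(\overline G_0)$ such that
\begin{equation}\label{choice}
c'(\beta+\theta)<c\beta+\frac\delta2,\qquad c^2\beta^2\Big(\frac1c-\frac1{c'}\Big)<\frac{\theta\delta}2,\qquad \beta(p-\omega)\le\frac\eta4\ \text{ on }\partial G_1 .
\end{equation}

\emph{Step 2: a second norm.} Put $\tau=e^{-\beta n}$, and define a Hilbert norm on $H$ by
\[
\|u\|_*^2:=\|u\|_\gamma^2+\tau^2\|u\|^2 .
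\]
Clearly,
\begin{equation}\label{bdd}
|[u,v]|\le C\|u\|_\gamma\|v\|_\gamma\le C\|u\|_*\|v\|_* .
\end{equation}
Bound $\log|v|$ by its Poisson integral in $G\setminus\overline G_0$, and apply Jensen's inequality on $\gamma$ and on $\partial G$. This gives
\begin{equation}\label{interp}
|v|\le C\|v\|_\gamma^{\omega}\,\|v\|^{1-\omega}\le Ce^{n\beta(1-\omega)}\|v\|_*\quad\text{on }\partial G_1 .
\end{equation}

\emph{Step 3: two subspaces on which the form is small.} Let $k=\lfloor\delta n\rfloor$, and let $b_n$ correspond to $\Lambda=nP_n+k\ell$ in Lemma~\ref{lem:b}. Put $Y:=\{b_nh:\deg h\le k\}$, so that $\dim Y>\delta n$. For $u=b_nh\in Y$ we have $\|u\|\le C\langle h\rangle$ and
\[
C\|u\|_\gamma\ge\max_{B_n}|u|\ge C^{-1}e^{-n(\beta-2\eta)}C_1^{-k}\langle h\rangle\ge C^{-1}e^{-n(\beta-\eta)}\langle h\rangle .
\]
In particular,
\begin{equation}\label{Y1}
\tau\|u\|\le Ce^{-\eta n}\|u\|_\gamma,\qquad u\in Y .
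\end{equation}
Since $uM_n$ is holomorphic on $\overline G$, we have $[u,v]=\int_{\partial G_1}uv(f-M_n)\,dz$. From \eqref{hyp}, \eqref{interp} and the last condition in \eqref{choice}, we get for large $n$
\begin{equation}\label{Y2}
|[u,v]|\le e^{n(-\beta+\eta/4+o(1))}\langle h\rangle\|v\|_*\le e^{-\theta n}\|u\|_*\|v\|_*,\qquad u\in Y,\ v\in H .
\end{equation}

Let $Z$ be the space $Z_j$ of Lemma~\ref{lem:s} with $j=\lceil c'(\beta+\theta)n\rceil$. Then
\begin{equation}\label{Z1}
\|u\|_\gamma\le Ce^{-\theta n}\tau\|u\|,\qquad u\in Z .
\end{equation}
By \eqref{bdd}, the bound $|[u,v]|\le Ce^{-\theta n}\|u\|_*\|v\|_*$ holds for $u\in Z$ as well.

By \eqref{Y1} and \eqref{Z1}, the new inner product of $y\in Y$ and $u\in Z$ has modulus at most
\[
\|y\|_\gamma\|u\|_\gamma+\tau^2\|y\|\,\|u\|\le Ce^{-\theta n}\|y\|_*\|u\|_* .
\]
So $Y$ and $Z$ are nearly orthogonal for large $n$. Their sum is direct, and the same bound on the form, with a larger $C$, holds for all $u\in Y\oplus Z$. By the first condition in \eqref{choice}, $Y\oplus Z$ has codimension at most $(c\beta-\delta/2)n$. Hence the singular numbers $\sigma_i$ of the form with respect to $\|\cdot\|_*$ satisfy
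\[
\sigma_i\le C\ \text{ for all } i,\qquad\sigma_i\le Ce^{-\theta n}\ \text{ for } i\ge(c\beta-\delta/2)n .
\]

\emph{Step 4: products of singular numbers.} Let $t_i$ be the singular numbers of the identity map from $(H,\|\cdot\|)$ to $(H,\|\cdot\|_*)$, and let $m=\lfloor c\beta n\rfloor$. For $i<m$ we have $\tau\le e^{-i/c'}$, so Lemma~\ref{lem:s}(b) gives $t_i\le Ce^{-i/c'}$. By Horn's inequality for the singular numbers of a product of operators,
\[
\prod_{i<m}s_i\le\prod_{i<m}\sigma_it_i^2\le\exp\Big\{-\frac{m^2}{c'}-\frac{\theta\delta}2n^2+O(n)\Big\}.
\]
By Lemma~\ref{lem:s}(a), the left-hand side is at least $\exp\{-m^2/c-o(n^2)\}$. This contradicts the second condition in \eqref{choice}.
\end{proof}

\subsection{Distribution of Poles}

Let $\{M_n\}$ satisfy \eqref{alpha}. We may assume that $\mu(M_n)\cws\mu$. Then $\mu(D)\le1$, and $P=g(\mu,D;\cdot)$ because Green functions vanish continuously on $\partial D$. Given $0<\epsilon<\alpha$, choose $G_1$ so large that it contains $K_0$ and $\alpha p_0\le\epsilon$ on $\partial G_1$. Then \eqref{two} implies \eqref{hyp} with $\beta=(\alpha-\epsilon)/2$. Therefore $P\ge\alpha/2$ q.e.\ on $K$, and
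\begin{equation}\label{mass}
\int g_f\,d\mu=\int P\,d\mu_f\ge\alpha/2 .
\end{equation}

Suppose that (i) of Theorem~\ref{thm:gen} fails. Then, along a subsequence, $\int g_f\,d\mu(M_n)$ has a limit $a\ge0$ and \eqref{alpha} holds with some $\alpha>2a$. But $a\ge\int g_f\,d\mu$, since $g_f$ is non-negative and lower semicontinuous. This contradicts \eqref{mass}, and (i) is proved.

From now on $\{M_n\}$ is $n$-th root optimal and $\alpha=2/c$. Since $g_f\le1/c$, with strict inequality off $K$, it follows from \eqref{mass} that $\mu$ is a probability measure on $K$. The function $\min\{cP,1\}$ equals $1$ q.e.\ on $K$, and by \eqref{energy} its Dirichlet integral is at most $c$. Hence
\begin{equation}\label{minP}
\min\{cP,1\}=p ,
\end{equation}
and in particular $P=g_f$ in $D\setminus K$.

Every component of $\overline\C\setminus K$ meets $A$, so there are finitely many of them. If $K$ has empty interior, each $z\in K$ thus lies in the closure of one component. A connected open set is non-thin at each point of its closure \cite[Theorem~3.8.3]{Ran}, whence $P(z)\le1/c$. Then \eqref{minP} gives $P=g_f$ everywhere, that is, $\mu=\mu_f$. This proves (ii).

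\subsection{Convergence in Capacity}

The functions $w_n:=\frac1n\log|f-M_n|-P_n$ are subharmonic and locally uniformly bounded above in $D\setminus K$. We may assume that they converge to a subharmonic function $w$ in the sense of Section~\ref{a:seq}, the value $-\infty$ being allowed. We first show that
\begin{equation}\label{upper}
w\le g_f-2/c\quad\text{in }D\setminus K .
\end{equation}

Let $\nu_0$ be a finite measure with compact support in $D$ whose potential is infinite on the polar set $\{z\in K:p(z)<1\}$. Fix $\eta>0$ and put $\nu=\mu_f+\eta\nu_0$. By \eqref{minP}, $P\ge g_f$, so $P+g(\nu,D;\cdot)\ge2/c$ everywhere on $K$. By lower semicontinuity, this sum exceeds $2/c-\eta$ on $\overline G_0$ for all sufficiently small admissible $G_0$. By \eqref{two}, for all sufficiently large admissible $G_1$ we have $w_n\le-2/c+\eta$ on $\partial G_1$ when $n$ is large.

Choose measures $\nu_n\cws\nu$ that are sums of masses $1/n$ in a fixed compact subset of $D$. Let $b_n$ correspond to $\Lambda=nP_n+n\,g(\nu_n,D;\cdot)$ on $\overline G_1$ in Lemma~\ref{lem:b}. For large $n$, both $|b_n(f-M_n)|$ on $\partial G_1$ and $|b_nf|$ on $\partial G_0$ are at most $Ce^{-n(2/c-\eta)}$; the second bound follows from Hartogs' lemma. Since $b_nM_n$ is holomorphic on $\overline G_1$, Cauchy's formula gives
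\[
b_n(z)(f-M_n)(z)=\frac1{2\pi i}\int_{\partial G_1}\frac{b_n(f-M_n)}{t-z}\,dt-\frac1{2\pi i}\int_{\partial G_0}\frac{b_nf}{t-z}\,dt
\]
for $z\in G_1\setminus\overline G_0$. Hence $w\le g(\nu,D;\cdot)-2/c+\eta$ a.e.\ in $G_1\setminus\overline G_0$. We let $G_0$ shrink to $K$ and $G_1$ exhaust $D$, and then let $\eta\to0$. As $g_f$ is harmonic off $K$, we obtain \eqref{upper}.

By \eqref{upper} and Hartogs' lemma, $(w_n-g_f+2/c)^+\to0$ locally uniformly in $D\setminus K$. Also $P_n\cic g_f$ there, by Section~\ref{a:seq}. This is the first claim of (iii).

Finally, let $D\setminus K$ be connected, and suppose that $w\not\equiv g_f-2/c$. By the maximum principle, the inequality \eqref{upper} is then strict everywhere. So $w\le g_f-2/c-\eta$ on the boundary of a fixed admissible set $G_1$, for some $\eta>0$. By Hartogs' lemma, \eqref{hyp} holds with $\beta=1/c+\eta/2$. Lemma~\ref{lem:main} then gives $\int P\,d\mu_f>1/c$, whereas $\int P\,d\mu_f=\int g_f\,d\mu\le1/c$. Hence $w=g_f-2/c$. This function is harmonic in $D\setminus K$, so $w_n\cic w$ there. The proofs of Theorems~\ref{thm:gen} and~\ref{thm:mer} are complete.

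\appendix

\section{Potential Theory in the Complement of a Compact Set}\label{app}

The facts below are standard, see \cite{FOT,Lan,Ran}. The Green function of $D$ is understood componentwise, with value zero for points in different components. A property holds \emph{quasi everywhere} (q.e.) if it holds off a polar set.

\subsection{Dirichlet Space}

Let
\[
\I(\phi,\psi):=\frac1{2\pi}\int\nabla\phi\cdot\nabla\psi\,dx\,dy,\qquad\I(\phi):=\I(\phi,\phi),
\]
and let $W_0$ be the completion of $C_c^\infty(D)$ in the norm $\I^{1/2}$. Because $A$ is non-polar, $W_0$ embeds continuously in $L^2_{\rm loc}(D)$. Its elements are taken to be \emph{quasi-continuous}, that is, continuous on the complements of open sets of arbitrarily small capacity. Superharmonic functions have this property too. Two quasi-continuous functions that agree a.e.\ agree q.e.

\subsection{Capacities}\label{a:cap}

For $B\subset D$, the capacity $\cp_D(B)$ is the infimum of $\I(\phi)$ over the functions $\phi\in W_0$ with $\phi\ge1$ q.e.\ on $B$. It is countably subadditive and outer regular, and it vanishes exactly on polar sets. A finite infimum is attained by a unique function $p_B$. This function is superharmonic, harmonic off the closure of $B$, and satisfies $0\le p_B\le1$. For every competitor $\phi$,
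\begin{equation}\label{pyth}
\I(\phi-p_B)\le\I(\phi)-\cp_D(B).
\end{equation}
If $B$ is relatively closed and has finite positive capacity, then $p_B=\cp_D(B)\,g(\mu_{D,B},D;\cdot)$ for a probability measure $\mu_{D,B}$ on $B$. If $B$ is compact, the infimum may be taken over $\phi\in C_c^\infty(D)$ with $0\le\phi\le1$ that equal $1$ near $B$.

The inequality $\cp_D(\{|\phi|\ge t\})\le\I(\phi)/t^2$ has two consequences. First, if $\sum_j\I(\phi_j)^{1/2}<\infty$, then $\sum_j|\phi_j|$ converges \emph{quasi-uniformly}, that is, uniformly off open sets of arbitrarily small capacity. Second, for $\phi\in W_0$ and $t>0$, the capacity of $\{\phi\ge t\}\setminus B$ tends to zero as the compact set $B$ exhausts $D$. To see this, subtract from $\phi$ a close element of $C_c^\infty(D)$.

\subsection{Green Potentials}

The superharmonic elements of $W_0$ are the Green potentials of measures $\nu$ of finite energy, and $\I(\phi,g(\nu,D;\cdot))=\int\phi\,d\nu$ for $\phi\in W_0$. A non-negative superharmonic minorant of such a potential is again one, and its Dirichlet integral is no larger. For any finite measure $\nu$ and $t>0$, the function $\min\{g(\nu,D;\cdot),t\}$ is the potential of some measure $\nu'$. Its energy is at most $\int g(\nu,D;\cdot)\,d\nu'=\int g(\nu',D;\cdot)\,d\nu$, so
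\begin{equation}\label{trunc}
\I\big(\min\{g(\nu,D;\cdot),t\}\big)\le t\,\nu(D).
\end{equation}

\subsection{Sequences of Subharmonic Functions}\label{a:seq}

Let $u_n$ be subharmonic and locally uniformly bounded above in an open set. On each component, a subsequence either tends to $-\infty$ locally uniformly or converges in $L^1_{\rm loc}$ to a subharmonic function. Let $u$ be the limit. \emph{Hartogs' lemma} states that $\limsup_n\max_B(u_n-\varphi)\le\max_B(u-\varphi)$ for compact $B$ and continuous $\varphi$, see \cite[Theorems~3.2.12 and~3.2.13]{Hor}.

If $u$ is harmonic, then $u_n\cic u$. Indeed, the Riesz measures $\sigma_n$ of $u_n$ tend to zero on every relatively compact disk. On such a disk, $u_n$ is a harmonic function minus the Green potential of $\sigma_n$. The harmonic functions converge locally uniformly to $u$. The set where the potential exceeds $\epsilon$ has capacity at most $1/\epsilon$ times the mass of $\sigma_n$ on the disk, by \eqref{trunc}.

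\end{document}
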